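# Short proofs of the low-degree threshold for clustering Gaussian mixtures with many groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier and Verzelen determined the separation at which low-degree polynomials can cluster a mixture of $K>d$ Gaussians with random centers in $\mathbb R^d$. We give short, self-contained proofs of both their lower bound and their upper bound, with stronger conclusions. The lower bound uses no graphs. The upper bound uses no expander, and its polynomial can be evaluated in polynomial time.

## 1. Introduction

Let the labels $k_1,\dots,k_n$ be uniform on $[K]$. Let the centers $\theta_1,\dots,\theta_K$ be $\mathcal N(0,\sigma I_d)$ with $\sigma=\Delta^2/d$, and let $Z_1,\dots,Z_n$ be $\mathcal N(0,I_d)$. All these variables are independent. We observe the rows
$$Y_i=\theta_{k_i}+Z_i,\qquad i\in[n],$$
and want to estimate $x=\mathbf 1\{k_1=k_2\}$. For a polynomial $P$ in the entries of $Y$, put $\|P\|=(\mathbb E P^2)^{1/2}$. Define
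$$\mathrm{Corr}_{\le D}=\sup_{\deg P\le D,\ P\neq0}\frac{\mathbb E[(x-\mathbb Ex)P]}{\|P\|},\qquad a=\frac{\Delta}{d^{1/4}}.$$

### Known results

Even, Giraud and Verzelen [EGV] showed that low-degree polynomials fail when $\Delta^2$ is below $\min\{\sqrt d,\sqrt{dK^2/n}\}$ by a polylogarithmic factor. For $K=d^{p/2}$ with $p>2$ not an integer, Carpentier and Verzelen [CV] found the threshold up to subpolynomial factors. It is $\Delta^2=\sqrt d\,\min\{1,(K^2/n)^{1/\lceil p\rceil}\}$, as long as this is at least $1$. Their result has two halves.

**Theorem A** ([CV, Theorem 2.1]). *Let $K=d^{p/2}$ with $p\ge2$, and let $q=\lceil p\rceil$, $D\ge2$ and $n\ge16D^2$. Suppose that*
$$a\le D^{-200},\qquad na^{2q}/K^2\le D^{-400q},\qquad d^{\,p-q+1}\ge D^{1600q}.$$
*Then $\mathrm{Corr}_{\le D}\le4/K$.*

**Theorem B** ([CV, Theorem 2.3]). *Let $q\ge3$ and $L\ge(400q)^{600q^2}$ be integers, and let $d\le K$ and $K^2<n\le K^2d^{q/2}$. Suppose that*
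$$d^{q/2}\ge K^{1+3201q/L},\qquad na^{2q}/K^2\ge K^{5q/L},\qquad \Delta^2<\sqrt d.$$
*Then there is a polynomial $P$ of degree at most $2(q+2)L^2$ with the following property. Given either value of $x$, the test that picks the nearer of the two conditional means of $P$ errs with probability at most $4608q^2L^4K^{-1/q}+7776q^4L^8K^{-2/L}$.*

To my knowledge, the proofs in [CV] are the only ones available.

### Results of this paper

**Theorem 1.** *Let $n,D\ge2$, $K\ge2(D+2)^2$ and $0<\delta\le D^{-3/2}/60$. Suppose that $a\le\delta$ and*
$$\min\Big\{\frac{na^{2t}}{K^2},\ \frac{d^{t/2}}{K}\Big\}\le\delta^{2t+3}\qquad(t=1,\dots,D).\tag{1}$$
*Then every polynomial $P$ of degree at most $D$ satisfies*
$$\big|\mathbb E[P\mid x=1]-\mathbb E[P\mid x=0]\big|\le24D^{3/2}\delta\,\|P\|.$$

**Theorem 2.** *Let $L\ge q\ge3$ be integers with $\kappa:=K^{1/L}\ge16(q+1)L^2$. Suppose that*
$$d\le K,\qquad d^{q/2}\ge K\kappa^{5q},\qquad na^{2q}\ge K^2\kappa^{5q},\qquad\kappa^5\le\Delta^2\le\sqrt d.\tag{2}$$
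*Then an explicit polynomial $P$ of degree at most $2(q+1)L^2$ satisfies*
$$\mathbb E[P\mid x]=x,\qquad \operatorname{Var}(P\mid x)\le\tfrac14K^{-2/L}.$$
*It can be evaluated in $O(qnd^q+L^2d^{5q})$ arithmetic operations.*

**Theorem 1 implies Theorem A.** Take $\delta=D^{-80}$. The third hypothesis of Theorem A reads $K\ge d^{(q-1)/2}D^{800q}$. It gives $K\ge2(D+2)^2$, and $d^{t/2}/K\le D^{-400t}$ for $t<q$. The first two hypotheses give $na^{2t}/K^2\le D^{-400t}$ for $t\ge q$. Since $D^{-400t}\le\delta^{2t+3}$, condition (1) holds. Finally,
$$\mathbb E[(x-\mathbb Ex)P]=\tfrac1K\big(1-\tfrac1K\big)\big(\mathbb E[P\mid x=1]-\mathbb E[P\mid x=0]\big),$$
so we get the stronger bound $\mathrm{Corr}_{\le D}\le D^{-73}/K$.

**Theorem 2 implies Theorem B.** We may assume $7776q^4L^8K^{-2/L}<1$, since otherwise there is nothing to prove. Then $\kappa>88q^2L^4\ge16(q+1)L^2$. The bounds $n\le K^2d^{q/2}$ and $na^{2q}\ge K^2\kappa^{5q}$ give $\Delta^2\ge\kappa^5$, so (2) holds. By Chebyshev's inequality, the test errs with probability at most $K^{-2/L}$.

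**Polynomial time.** Fix a non-integer $p>2$, and take $K=d^{p/2}$ large, $q=\lceil p\rceil$ and $L=\lceil\sqrt{\log K}\,\rceil$. Theorem 2 decides $x$ in polynomial time whenever
$$e^{5\sqrt{\log K}}\max\{1,\sqrt d\,(K^2/n)^{1/q}\}\le\Delta^2\le\sqrt d.$$
In [CV, §3.3] the running time is quasi-polynomial, and polynomial time is left open. As in [CV], the two bounds do not match at integer $p$.

### What is simpler, and what is borrowed

The lower bound of [CV, §6] expands $P$ in a basis indexed by multigraphs and centers this basis recursively. It then proves an exact cancellation theorem and enumerates splittings, matchings and pairings. Here we set $D+2$ centers to zero and work with the Taylor coefficients of the mean of $P$ in this "cavity" model. The other groups are never expanded, so there is nothing to cancel. The only enumeration is a count of words.

The upper bound of [CV, §7 and Appendix A] constructs a random expander and controls all overlaps of two copies of a template. Here each vertex gets its own rows and each edge its own coordinates. The second moment becomes a sum over edge subsets, and a cycle with short chords suffices.

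Several ideas come from earlier work.

- Jensen's inequality followed by a triangular system is the method of Schramm and Wein [SW]. Orthogonal expansion in the latent variables is from [W, SoW].
- From [CV] I keep the use of diagonal dominance, and the idea of charging a row to its noise or to its center according to its degree.
- Templates with "fasteners" are from [CGV, CV].
- Splitting the data is a form of color coding [AYZ, HS], which is combined with bounded treewidth in [AYZ, KM].
- The sum over edge subsets is modeled on the Fortuin–Kasteleyn expansion. The averaging in Lemma 6 is the easy direction of the Tutte–Nash-Williams tree-packing theorem.

The proofs use none of these works. They rely only on Parseval's identity for Hermite polynomials and Wick's formula for Gaussian moments [J].

## 2. Proof of Theorem 1

### 2.1 Two Gaussian facts

Let $\mathbb N=\{0,1,\dots\}$, and write $|s|=\sum_is_i$ for $s\in\mathbb N^m$. A polynomial on $(\mathbb R^d)^m$ can be written uniquely as
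$$\sum_{s\in\mathbb N^m}\langle C_s,\ u_1^{\otimes s_1}\otimes\dots\otimes u_m^{\otimes s_m}\rangle,$$
with $C_s$ symmetric within each of its $m$ blocks of indices. We call $C_s$ its *coefficient of degree $s$*. Symmetrizing a tensor does not increase its Frobenius norm $\|\cdot\|_F$.

Let $X_j\sim\mathcal N(0,\sigma_jI_d)$ be independent, let $g$ be a polynomial, and let $C_s$ be the coefficients of $u\mapsto\mathbb E\,g(X+u)$. Parseval's identity in the Hermite basis reads
$$\mathbb E\,g(X)^2=\sum_s\|C_s\|_F^2\prod_js_j!\,\sigma_j^{s_j}.\tag{3}$$

By Wick's formula, $\mathbb E[\theta_{l_1}\otimes\dots\otimes\theta_{l_e}]$ is a sum over at most $e^{e/2}$ pairings. Each pairing gives zero or a tensor product of $e/2$ copies of $\sigma I_d$. Since $\|\sigma I_d\|_F=a^2$,
$$\big\|\mathbb E[\theta_{l_1}\otimes\dots\otimes\theta_{l_e}]\big\|_F\le(\sqrt D\,a)^e\qquad(e\le D,\ \ l_1,\dots,l_e\in[K]).\tag{4}$$

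### 2.2 The cavity expansion

Averaging $P$ over permutations of the rows $3,\dots,n$ preserves $\mathbb E[P\mid x]$ and does not increase $\|P\|$. So assume that $P$ is symmetric in these rows. Put
$$\bar P(\mu_1,\dots,\mu_n)=\mathbb E\,P(\mu_1+Z_1,\dots,\mu_n+Z_n).$$

Let $R=D+2$ and $\mu_i^0=\theta_{k_i}\mathbf 1\{k_i>R\}$. This is the mean of row $i$ when the first $R$ centers are set to zero. For $2\le m\le n$ and $s\in\mathbb N^m$, let $T_s$ be the coefficient of degree $s$ of
$$(u_1,\dots,u_m)\mapsto c_m\,\mathbb E\,\bar P(u_1,\dots,u_m,\mu^0_{m+1},\dots,\mu^0_n),\qquad c_m=\frac{(n-2)!}{(n-m)!\,K^{m-2}}.$$
Note that $T_s=0$ if $|s|>D$.

Now put the first $R$ centers back, at positions $z_1,\dots,z_R$. For $2\le h\le n$, define
$$\Phi_h(y;z)=c_h\,\mathbb E\big[\bar P(y_1,\dots,y_h,\theta_{k_{h+1}},\dots,\theta_{k_n})\ \big|\ \theta_1=z_1,\dots,\theta_R=z_R\big].$$

**Lemma 3.** *We have*
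$$\Phi_h(y;z)=\sum_{j=0}^{n-h}\ \sum_{1\le l_1\le\dots\le l_j\le R}\ \sum_s\ \pi_l\,\Big\langle T_s,\ \bigotimes_{i\le h}y_i^{\otimes s_i}\otimes\bigotimes_{i\le j}z_{l_i}^{\otimes s_{h+i}}\Big\rangle.\tag{5}$$
*Here $s\in\mathbb N^{h+j}$ has $s_{h+1},\dots,s_{h+j}\ge1$, and $\pi_l=1/\prod_k(\#\{i:l_i=k\})!\le1$.*

*Proof.* Condition also on $\theta_{R+1},\dots,\theta_K$, and let $\nu$ be the conditional law of $\mu_i^0$. The means of the rows $i>h$ are then i.i.d. with law
$$\nu+\frac1K\sum_{k\le R}(\mathrm{Dirac}_{z_k}-\mathrm{Dirac}_0).$$
Expand the $(n-h)$-fold product of this measure. By symmetry of $\bar P$, the $j$ rows that take the second summand may be placed first, at the price of a factor $\binom{n-h}{j}$. We have $c_h\binom{n-h}{j}K^{-j}=c_{h+j}/j!$.

The signed measure $\mathrm{Dirac}_z-\mathrm{Dirac}_0$ kills constants and sends $u^{\otimes t}$ to $z^{\otimes t}$ for $t\ge1$. Sorting the $j$ chosen labels turns $1/j!$ into $\pi_l$. Averaging over $\theta_{R+1},\dots,\theta_K$ gives (5). ∎

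A *shape* is a vector $r\in\mathbb N^m$ with $2\le m\le n$, $|r|\le D$ and $r_3,\dots,r_m\ge1$. In particular $m\le R$. Put
$$\omega(r)=|r|+m-2,\qquad M=\max_{r\text{ a shape}}\frac{a^{|r|}\,\|T_r\|_F}{\delta^{\omega(r)}},\qquad \rho=6D^{3/2}\delta\le\frac1{10}.$$
We will bound $M$ by comparing $T_r$ with a tensor that Parseval's identity controls.

For a shape $r\in\mathbb N^m$ and $2\le h\le m$, let $S_{r,h}$ be the coefficient of degree $r$ of $(u_1,\dots,u_m)\mapsto\mathbb E\,\Phi_h(y;z)$, where
$$y_i=\theta_i+u_i\quad(i\le h),\qquad z_k=\begin{cases}\theta_k+u_k&\text{if }h<k\le m,\\ \theta_k&\text{otherwise.}\end{cases}\tag{6}$$
This polynomial is $c_h$ times the mean of $P$ given $k_1=1,\dots,k_h=h$, after shifting the noises $Z_1,\dots,Z_h$ and the centers $\theta_{h+1},\dots,\theta_m$ by $u_1,\dots,u_m$.

### 2.3 The comparison

**Lemma 4.** $\displaystyle a^{|r|}\,\|S_{r,h}-T_r\|_F\le\frac{\rho}{1-\rho}\,M\,\delta^{\omega(r)}$.

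*Proof.* Substitute (6) into (5) and multiply out. A term is specified by $(j,l,s)$ and a choice of $u$ or $\theta$ in each of the $|s|$ tensor slots. Say that row $i\le h$ lies in group $i$, and that row $h+i$ lies in group $l_i$. The slots of a row in group $k$ hold $u_k$ or $\theta_k$.

Only terms with $|s|\le D$ and with exactly $r_k$ factors $u_k$, for each $k\le m$, contribute to $S_{r,h}$. In such a term $s_i\ge r_i$ for $i\le h$, so $s$ is a shape. Also, each of the groups $1,\dots,m$ contains a row.

Encode the term as a word. Write each row as a string in the letters $u$ and $\theta$. List the rows of each group in order, separated by commas. List the groups $1,\dots,R$ in order, separated by semicolons. The word determines the term. For example, with $r=(1,0,2)$ and $h=2$, the word
$$u\theta\ ;\ \theta,\theta\ ;\ u,u\theta\ ;\ \cdots\ ;$$
with all later groups empty has $s=(2,1,1,1,2)$ and $l=(2,3,3)$.

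Deleting all $\theta$'s and commas always leaves the same word $w_0$, with $r_k$ letters $u$ in group $k$. The word $w_0$ itself encodes the term with $s=r$ and $\pi_l=1$, which contributes exactly $T_r$. It has $|r|+R\le3D$ gaps, counting its two ends. So at most $(6D)^t$ words are obtained from $w_0$ by inserting $t$ symbols, each a $\theta$ or a comma.

Consider a term with $e$ letters $\theta$ and $t-e$ commas. It has $|s|=|r|+e$ and at least $m+t-e$ rows, so $\omega(s)\ge\omega(r)+t$. Its contribution is obtained by contracting $\pi_lT_s$ with a tensor as in (4) and symmetrizing. By Cauchy–Schwarz, $a^{|r|}$ times the norm of this contribution is at most
$$D^{e/2}a^{|s|}\|T_s\|_F\le M\delta^{\omega(r)}(\sqrt D\,\delta)^t.$$
Summing over the words with $t\ge1$ gives $M\delta^{\omega(r)}\sum_{t\ge1}\rho^t$. ∎

### 2.4 The Parseval bound

Let $r\in\mathbb N^m$ attain the maximum $M$. Permuting $r_3,\dots,r_m$ does not change $\|T_r\|_F$. By (1), we may therefore order these entries and choose $h\in\{2,\dots,m\}$ so that
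$$\frac{na^{2r_i}}{K^2}\le\delta^{2r_i+3}\quad(3\le i\le h),\qquad\frac{d^{r_i/2}}{K}\le\delta^{2r_i+3}\quad(h<i\le m).\tag{7}$$

**Lemma 5.** *For this $r$ and $h$, we have $a^{|r|}\|S_{r,h}\|_F\le\sqrt2\,\delta^{\omega(r)}\|P\|$.*

*Proof.* Given the labels, $P$ is a polynomial in $Z_1,\dots,Z_n,\theta_1,\dots,\theta_K$. We apply (3) to it and keep only the following coefficients.

Take $I\subseteq\{3,\dots,n\}$ of size $h-2$ and $J\subseteq[K]$ of size $m-h$. Let $C_{I,J}$ be the coefficient that has degrees $r_1,\dots,r_h$ in the $Z_i$ with $i\in\{1,2\}\cup I$, degrees $r_{h+1},\dots,r_m$ in the $\theta_k$ with $k\in J$, and degree $0$ elsewhere. Indices are taken in increasing order. Since $r_3,\dots,r_m\ge1$, distinct pairs $(I,J)$ give distinct terms of (3).

Let $A$ be the event that the labels of the rows in $\{1,2\}\cup I$ are distinct and lie outside $J$. Then $\Pr(A)\ge1-R^2/K\ge\frac12$. By symmetry among the groups and among the rows $3,\dots,n$, we have $\mathbb E[C_{I,J}\mid A]=S_{r,h}/c_h$. Averaging (3) over the labels and using Jensen's inequality,
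$$\|P\|^2\ge\frac12\binom{n-2}{h-2}\binom K{m-h}\,\sigma^{r_{h+1}+\dots+r_m}\,\frac{\|S_{r,h}\|_F^2}{c_h^2}.$$
Now $c_h^2/\binom{n-2}{h-2}\le(Dn/K^2)^{h-2}$, $\binom K{m-h}\ge(K/D)^{m-h}$ and $a^2/\sigma=\sqrt d$. Hence
$$a^{2|r|}\|S_{r,h}\|_F^2\le2\|P\|^2\,a^{2(r_1+r_2)}\prod_{3\le i\le h}\frac{Dna^{2r_i}}{K^2}\prod_{h<i\le m}\frac{Dd^{r_i/2}}{K}.$$
By (7), $a\le\delta$ and $D\delta\le1$, the right side is at most $2\|P\|^2\delta^{2\omega(r)}$. ∎

### 2.5 Conclusion

Lemmas 4 and 5 give $M\le\sqrt2\|P\|+\frac{\rho}{1-\rho}M$. Therefore
$$\frac{\rho}{1-\rho}M\le\frac{\sqrt2\,\rho}{1-2\rho}\|P\|\le2\rho\|P\|.$$

We have $\mathbb E[P\mid x=0]=\mathbb E\,\Phi_2(\theta_1,\theta_2;\theta_1,\dots,\theta_R)=S_{(0,0),2}$. By Lemma 4, this number is within $2\rho\|P\|$ of $T_{(0,0)}$.

The same holds for $\mathbb E[P\mid x=1]=\mathbb E\,\Phi_2(\theta_1,\theta_1;\theta_1,\dots,\theta_R)$. Indeed, its expansion has the same terms, except that the letters $\theta$ of row 2 now stand for $\theta_1$, and (4) holds for all indices.

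So the two conditional means differ by at most $4\rho\|P\|=24D^{3/2}\delta\|P\|$. ∎

## 3. Proof of Theorem 2

### 3.1 The graph

Put $(q_1,q_2,q_3)=(1,\lfloor q/2\rfloor,\lfloor(q-1)/2\rfloor)$. For $q\ge3$,
$$q_1+q_2+q_3=q,\qquad 1\le q_i\le q/2,\qquad q/2\le2q_3\le q-1.$$
A *bundle of type $i$* is a set of $q_i$ parallel edges. Build a multigraph $G$ in three steps.

1. The *core vertices* are the integers modulo $2L^2$. Join each even $v$ to $v+1$, $v-1$ and $v+5$ by bundles of types 1, 2 and 3 respectively. This graph is $q$-regular.
2. For each of the $L$ vertices $v\equiv0\pmod{2L}$, subdivide the bundle from $v$ to $v+5$. That is, replace it by a new vertex, called a *fastener*, joined to each of $v$ and $v+5$ by $q_3$ edges.
3. Add two *roots* $o_1,o_2$. Join one fastener to $o_1$, and each of the others to $o_2$, by a single edge called a *link*.

The graph $G$ is connected. It has $m=qL^2+(q_3+1)L\le(q+1)L^2$ edges, so $\kappa\ge16m$. Let $B$ be the set of non-root vertices. Then $|B|=2L^2+L\le m$, and every vertex of $B$ has degree at most $q$. The *core* is the subgraph induced on the core vertices.

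For a set $F$ of edges, let $F_0$ be its set of core edges. Let $\iota(F)$ be the number of fasteners isolated in $G-F$, and let $c(F)$ be the number of components of $G-F$ that contain no root.

**Lemma 6.** $\displaystyle c(F)\le\frac{2|F_0|}q+\iota(F)+\frac{3|F_0|+|F|}L$.

*Proof.* Call a core bundle *broken* if all its edges lie in $F$. Let $b_i$ be the number of broken bundles of type $i$, so that $\sum_iq_ib_i\le|F_0|$.

For $t\in\{2,6,10,\dots\}$ with $t<2L$, let $W_t$ consist of the bundles on the path $t,t+1,\dots,t+4$ and on its translates by multiples of $2L$. Call these paths the *windows* of $W_t$. The sets $W_t$ are disjoint, and there are $\lfloor L/2\rfloor\ge L/3$ of them. Fix $t$ such that $W_t$ has at most $3|F_0|/L$ broken bundles.

*Claim: $W_t$ and the core bundles of any two types connect all core vertices.*

Types 1 and 2 form a Hamiltonian cycle. Put $s=4$ for types $\{1,3\}$, and $s=6$ for types $\{2,3\}$. In either case we can step from any even $v\not\equiv0\pmod{2L}$ to $v+s$, through $v+5$.

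Split the even numbers in $[t,t+2L+4]$ into their $s/2\ge2$ residue classes modulo $s$. Each class runs from the window at $t$ to the window at $t+2L$. In all these classes together, the only missing step is the one from $2L$. So every even number in the interval is connected to one of the two windows, and an intact class connects the two windows. By translation, all even vertices are connected. Every odd vertex has an even neighbor through type 1 and through type 2. This proves the claim.

Let $c_0$ be the number of components of the core after deleting $F_0$. Deleting a bundle adds at most one component, so the claim gives
$$c_0-1\le b_j+b_k+3|F_0|/L\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.$$
Average these three inequalities with the weights $1-2q_i/q$, which are nonnegative and sum to $1$. The coefficient of $b_i$ becomes $2q_i/q$. Hence
$$c_0-1\le2|F_0|/q+3|F_0|/L.$$

A component of $G-F$ with no root and no core vertex is an isolated fastener, so $c(F)\le c_0+\iota(F)$. This proves the lemma when $|F|\ge L$. If $|F|<L$, some fastener meets no edge of $F$. It joins a core component to a root, so $c(F)\le c_0-1+\iota(F)$. ∎

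### 3.2 The polynomial

By (2), $d\ge\kappa^{10}$ and $n\ge K^2\kappa^{5q}$. Put
$$d_0=\Big\lfloor\frac dm\Big\rfloor\ge\frac d{2m},\qquad n_0=\Big\lfloor\frac{n-2}m\Big\rfloor\ge\frac n{2m}.$$
Both $1/d_0$ and $K/n_0$ are then at most $\kappa^{-3}$.

Give the edges $e$ disjoint sets $J_e\subseteq[d]$ of size $d_0$. Give the vertices $v\in B$ disjoint sets $I_v\subseteq\{3,\dots,n\}$ of size $n_0$, and put $I_{o_1}=\{1\}$ and $I_{o_2}=\{2\}$. With $\mathbf i=(i_v)$ ranging over $\prod_vI_v$, define
$$P=\Big(\frac K{n_0}\Big)^{|B|}\sum_{\mathbf i}\prod_eX_e(\mathbf i),\qquad X_e(\mathbf i)=\frac1{\sigma d_0}\sum_{j\in J_e}Y_{i_u,j}Y_{i_v,j}\quad\text{for }e=uv.$$
The degree of $P$ is $2m\le2(q+1)L^2$.

Given the labels, the columns of $Y$ are independent centered Gaussian vectors with covariances $\sigma\mathbf 1\{k_i=k_{i'}\}+\mathbf 1\{i=i'\}$. So different edges are conditionally independent, and $X_e(\mathbf i)$ has conditional mean $\mathbf 1\{k_{i_u}=k_{i_v}\}$. As $G$ is connected, the product of these means is the indicator that all the rows $i_v$ share a label. Given $x$, this event has probability $xK^{-|B|}$. Thus $\mathbb E[P\mid x]=x$.

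### 3.3 The second moment

Fix $\mathbf i$ and $\mathbf i'$, and let $\ell_v,\ell'_v$ be the labels of the rows $i_v,i'_v$. For $e=uv$, the sets $I_u$ and $I_v$ are disjoint, so Wick's formula gives
$$\mathbb E[X_e(\mathbf i)X_e(\mathbf i')\mid\text{labels}]=\mathbf 1\{\ell_u=\ell_v,\ \ell'_u=\ell'_v\}+\frac{\mathbf 1\{\ell_u=\ell'_v,\ \ell'_u=\ell_v\}}{d_0}+\frac{\chi_u\chi_v}{d_0},$$
where $\chi_v=\mathbf 1\{\ell_v=\ell'_v\}+\sigma^{-1}\mathbf 1\{i_v=i'_v\}$.

Multiply over the edges, and group the terms by the set $F$ of edges that take the third summand. In a nonzero term, the set $\{\ell_v,\ell'_v\}$ is constant on each component of $G-F$. It is a singleton at the roots and at the endpoints of edges of $F$. Every component contains such a vertex, so *each component of $G-F$ carries a single label*.

Let $U=\{v\in B:i_v=i'_v\}$. We have three bounds.

- At most $n_0^{2|B|-|U|}$ pairs $(\mathbf i,\mathbf i')$ have a given $U$.
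- Given $k_1,k_2$, the probability that each component carries a single label is at most $K^{c(F)-(2|B|-|U|)}$. It is zero if $F=\varnothing$ and $x=0$.
- On that event, the terms with a given $F$ sum to at most
$$(1+1/d_0)^m\,d_0^{-|F|}\prod_{v\in U\cup\{o_1,o_2\}}(1+1/\sigma)^{\deg_Fv}.$$

Multiply these bounds and sum over $U\subseteq B$. Share each factor $1/d_0$ in $d_0^{-|F|}$ equally between the two ends of its edge. We obtain
$$\mathbb E[P^2\mid x]\le(1+1/d_0)^m\Big(x\Lambda(\varnothing)+\sum_{F\ne\varnothing}\Lambda(F)\Big),\tag{8}$$
where
$$\Lambda(F)=K^{c(F)}\,\beta^{\#\{\text{links in }F\}}\prod_{v\in B}w(\deg_Fv),\qquad \beta=\frac{1+1/\sigma}{\sqrt{d_0}},\qquad w(j)=d_0^{-j/2}+\frac K{n_0}\beta^j.$$

**Lemma 7.** $\Lambda(F)\le w(0)^m\,\kappa^{-3|F|}$.

*Proof.* Put $\gamma=K^{-1/q}\kappa^{-4}$. Since $\sigma\le d^{-1/2}$, we have $1\le\beta\le\sqrt{8m}/a^2$. By (2) and $\kappa\ge16m$,
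$$d_0^{-1/2}\le\sqrt{2m}\,K^{-1/q}\kappa^{-5}\le\frac\gamma2,\qquad \frac K{n_0}\beta^q\le\frac{2m(8m)^{q/2}}{K\kappa^{5q}}\le\frac{\gamma^q}2,\qquad \frac\beta{\sqrt{d_0}}\le\frac{4m}{\Delta^2}\le\frac{\kappa^{-4}}2.$$
The first two bounds give $w(j)\le\gamma^j$ for $1\le j\le q$. The third gives $\beta\le\sqrt{d_0}\le\sqrt K$.

The vertices of $B$ that meet no edge of $F$ contribute at most $w(0)^m$. We now bound the others.

*Core vertices.* Each isolated fastener sends $2q_3\ge q/2$ edges of $F$ to the core. So the core vertices meeting $F$ contribute at most
$$\gamma^{2|F_0|+q\iota(F)/2}\le K^{-2|F_0|/q-\iota(F)/2}\,\kappa^{-8|F_0|}.$$

*Fasteners.* Charge the factor $\beta$ of a link to its fastener. A fastener meeting $j\ge1$ edges of $F$ then contributes at most
$$\beta w(j)\le\tfrac12\kappa^{-4}\gamma^{j-1}+\tfrac12\sqrt K\gamma^q\le\kappa^{-4j}\max\{K^{-(j-1)/q},K^{-1/2}\}.$$
The maximum is at most $1$. For an isolated fastener it equals $K^{-1/2}$, because $j-1=2q_3\ge q/2$. Each edge of $F\setminus F_0$ meets exactly one fastener, so these fasteners contribute at most $K^{-\iota(F)/2}\kappa^{-4|F\setminus F_0|}$.

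By Lemma 6, $K^{c(F)}\le K^{2|F_0|/q+\iota(F)}\kappa^{3|F_0|+|F|}$. The product of this bound with the core and fastener contributions is at most $\kappa^{-3|F|-|F_0|}$. ∎

Insert Lemma 7 into (8) and subtract $\mathbb E[P\mid x]^2=x$. Both $1+1/d_0$ and $w(0)=1+K/n_0$ are at most $1+\kappa^{-3}$. Also $\sum_F\kappa^{-3|F|}=(1+\kappa^{-3})^m$. Hence
$$\operatorname{Var}(P\mid x)\le(1+\kappa^{-3})^{3m}-1\le4m\kappa^{-3}\le\tfrac14\kappa^{-2}.$$

### 3.4 Running time

Up to a scalar, $P$ is the contraction of a tensor network on $G$. Edge $e$ carries an index $j_e\in J_e$, and vertex $v$ carries the tensor $\sum_{i\in I_v}\prod_{e\ni v}Y_{i,j_e}$. Computing the tensors of all vertices in $B$ takes $O(qnd^q)$ operations.

The tensor of a root is a product of vectors, so each link can be summed out at its fastener. Next, merge each fastener into its even neighbor. This costs $O(d^{2q})$ per fastener and leaves a network on the $q$-regular graph of step 1.

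Contract the vertices of this network in the order $0,1,2,\dots$. Each end of an interval of vertices is crossed by one bundle of the cycle and at most three bundles of type 3. So at most $4q$ edges leave the interval, and each of the $2L^2$ steps costs $O(d^{5q})$ operations. This completes the proof of Theorem 2. ∎
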